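\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Weighted energy and stability of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

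\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stolarski and Waldron that linearly stable, integrable, Ricci-flat ALE metrics are dynamically stable in weighted H\"older spaces. We show that a weighted $L^2$-norm of the Ricci-DeTurck tensor decreases along the flow, which reduces the long-time analysis to an ordinary differential inequality. The argument covers every decay rate $1<\ell<n-2$ and needs no hypothesis on the decay of the kernel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stationary solutions of the \emph{Ricci flow}
$$\frac{\p g}{\p t}=-2\Ric(g)$$
are the Ricci-flat metrics. Such a metric is \emph{dynamically stable} if every flow that starts near it exists forever and converges to a nearby Ricci-flat metric. One would like to deduce this property from stability of the linearized equation.

On closed manifolds, \v Se\v sum \cite{Sesum} did so for metrics whose infinitesimal deformations are integrable. Haslhofer-M\"uller \cite{HM} later treated all local maximizers of Perelman's $\lambda$-functional.

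On an asymptotically locally Euclidean (ALE) space the linearized operator has no spectral gap. Deruelle-Kr\"oncke \cite{DK} obtained stability in $L^2\cap L^\infty$ from an energy estimate relative to a moving Ricci-flat metric. Assuming a parallel spinor, Kr\"oncke-Petersen \cite{KP} reached $L^p\cap L^\infty$, $p<n$, by heat-kernel estimates. Deruelle-Ozuch \cite{DO1,DO2} used a \L ojasiewicz inequality to treat perturbations decaying faster than $r^{-(n-2)/2}$ when $n\ge5$. Most recently, Stolarski-Waldron \cite{SW} found a simpler approach in weighted H\"older spaces. They observed that integrability makes the Ricci-DeTurck tensor $\calM(g)$ \emph{almost orthogonal} to the kernel of the linearized operator.

The purpose of this paper is to give a shorter and more elementary proof of their main theorem, in the following form.

\begin{thm}\label{thm:main}
Let $(M^n,g_0)$ be a Ricci-flat ALE manifold, $n\ge4$, and let $\gamma\in(0,1)$ and $1<\ell<n-2$. Suppose that, in the sense of Definition \ref{defn:hyp},
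\begin{enumerate}
\item $g_0$ is linearly stable, and
\item $g_0$ has integrable deformations in $C^{2,\gamma}_{-\ell}$.
\end{enumerate}
Let $\|g(0)-g_0\|_{C^{2,\gamma}_{-\ell}}\le\eps$ with $\eps$ sufficiently small. Then the complete, bounded-curvature Ricci-DeTurck flow $g(t)$ with background $g_0$ and initial value $g(0)$ exists for all $t\ge0$, satisfies
$$\sup_{t\ge0}\|g(t)-g_0\|_{C^{2,\gamma}_{-\ell}}\lesssim\eps,$$
and converges in $C^k(M,g_0)$, for every $k$, to a smooth, gauged, Ricci-flat ALE metric $g_\infty$.

Moreover, there are diffeomorphisms $\theta_t$, converging in $C^\infty_{loc}$ to a diffeomorphism $\theta_\infty$, such that $\theta_t^*g(t)$ is a Ricci flow. It converges in $C^\infty_{loc}$ to $g'_\infty=\theta_\infty^*g_\infty$, and $\|g'_\infty-g_0\|_{C^{0,\gamma}_{-\ell}}\lesssim\eps$.
\end{thm}

\begin{rmk}
The statement compares with \cite{SW} as follows.
\begin{itemize}
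\item In \cite[Theorem 1.1]{SW} one assumes in addition that the $L^2$-kernel decays at a rate $\mu\in\{n-1,n\}$ and that $\ell>n-\mu+1$. Since $n-\mu+1\ge1$, that theorem is contained in Theorem \ref{thm:main}.
\item We do not reprove the $L^p$-theorem \cite[Theorem 1.3]{SW} or the pointwise rates in \cite[\S7.1]{SW}.
\end{itemize}
\end{rmk}

In \cite{SW}, almost-orthogonality is converted into decay of $\calM$ by a blow-up argument. This requires an extension of the Liouville theorem of Brendle-Kapouleas \cite{BK} for ancient solutions, together with space-time barriers built from Kummer's function. We instead prove almost-orthogonality in a norm suited to an energy estimate. Fix $0<\delta<\ell-1$, let $\rho$ be a radius function, and set
$$E=\int_M w^2|\calM|^2,\qquad N^2=\int_M\rho^{2\delta+2-n}|\calM|^2,$$
where $w^2$ is constant on a large compact set and a multiple of $\rho^{2\delta+4-n}$ outside it. We show that
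$$E'\le-cN^2$$
along the flow. Since $\calM=O(\rho^{-\ell-2})$, this forces $E=O(t^{\delta-\ell})$, and hence $\int^\infty N\,dt<\infty$. So the flow has finite length on compact sets. Elsewhere it is controlled by the static barrier $\rho^{-\ell}$.

The linear input is one consequence of Hardy's inequality, Proposition \ref{prop:coercive}. It also bounds the DeTurck vector field and the distance to the set of stationary metrics, so we need neither weighted Fredholm theory nor Green's function estimates on $M$. Apart from textbook geometry, local regularity theory and the maximum principle, the proof is self-contained.

Several ideas are borrowed. The plan of estimating $\calM$ through almost-orthogonality, the splitting used to prove that property, and the outline of \S\ref{ss:ricci} come from \cite{SW}. The unweighted case of Proposition \ref{prop:coercive}(b) is the strong positivity used in \cite{DK}, following Devyver \cite{Dev}; we insert the weight by Agmon's identity \cite{Agmon}. Lemma \ref{lemma:decay} is a linear version of decay arguments in \cite{BKN,CT,DK,KS}. Obtaining polynomial decay by interpolation goes back to Nash \cite{Nash}, and a related interpolation between weights is used in \cite{DO1,DO2}.

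Section \ref{sec:prelim} contains preliminaries. Sections \ref{sec:coercive}--\ref{sec:ao} prove the inequality behind $E'\le -cN^2$, which concerns a single metric. Section \ref{sec:parabolic} records the parabolic theory we use, and Section \ref{sec:stability} proves Theorem \ref{thm:main}.

\section{Geometric preliminaries}\label{sec:prelim}

Unless marked otherwise, norms, derivatives, curvature and integrals refer to $g_0$, and $(u,v)=\int_M\langle u,v\rangle$. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $(M,g_0)$, on the exponents, and on the map $\sigma$ below. They never depend on the length of a time interval.

\subsection{ALE manifolds and weighted norms}

A complete connected manifold $(M^n,g_0)$ is \emph{ALE} if the complement of a compact set can be identified with $(\R^n\setminus\overline B_1)/\Gamma$ in such a way that $\p^k(g_0-g_{Euc})=O(r^{-\tau-k})$ for all $k$. Here $\Gamma<SO(n)$ is finite and acts freely on $\R^n\setminus\{0\}$, $r=|x|$, and we may assume $0<\tau\le1$. Fix a smooth function $\rho\ge1$ equal to $r$ outside a compact set. At infinity,
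\begin{equation}\label{eq:rho}
|\nabla\rho|\to1,\qquad \rho\Delta\rho\to n-1,\qquad \rho^2|\Rm|\to0.
\end{equation}

Let $B_x$ be the ball about $x$ of radius $\kappa\rho(x)$. We fix $\kappa$ so small that the balls $4B_x$, rescaled by $\rho(x)^{-1}$, carry coordinates in which the metric is uniformly controlled with all derivatives. Put
$$|u|_{k,\gamma;x}=\sum_{j\le k}\rho(x)^j\sup_{B_x}|\nabla^ju|+\rho(x)^{k+\gamma}[\nabla^ku]_{C^\gamma(B_x)},\qquad
\|u\|_{C^{k,\gamma}_s}=\sup_x\rho(x)^{-s}|u|_{k,\gamma;x}.$$
These norms are equivalent to those of \cite{SW}. We also use
$$\|u\|^2_{L^2_s}=\int_M\rho^{-2s-n}|u|^2,\qquad \|u\|^2_{H^1_s}=\|u\|_{L^2_s}^2+\|\nabla u\|^2_{L^2_{s-1}}.$$
Note that $\rho^{s'}\in L^2_s$ for $s'<s$, that $L^2_s$ is dual to $L^2_{-s-n}$, and that $C_c^\infty$ is dense in $H^1_s$.

\subsection{The Ricci-DeTurck operator}

For $g=g_0+h$, let
$$\Upsilon^k_{ij}=\tfrac12g^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})$$
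be the difference of the two Levi-Civita connections, and set
$$V(g)^k=g^{ij}\Upsilon^k_{ij},\qquad \calM(g)=-2\Ric(g)+\calL_{V(g)}g.$$
The metric $g$ is \emph{gauged} if $V(g)=0$, and the \emph{Ricci-DeTurck flow} is $\p_tg=\calM(g)$. As $g_0$ is Ricci-flat,
\begin{equation}\label{eq:Ric}
\Ric(g)_{ij}=\nabla_k\Upsilon^k_{ij}-\nabla_i\Upsilon^k_{kj}+\Upsilon^k_{kl}\Upsilon^l_{ij}-\Upsilon^k_{il}\Upsilon^l_{kj}.
\end{equation}
Shi's computation \cite[Lemma 2.1]{Shi} gives
\begin{equation}\label{eq:Shi}
\calM(g)=Lh+Q(h),\qquad Q(h)=(g^{ij}-g_0^{ij})\nabla_i\nabla_jh+\nabla h*\nabla h+\Rm*h*h.
\end{equation}
Here $Lh_{ij}=\Delta h_{ij}+2R_{ipjq}h^{pq}$ is the Lichnerowicz Laplacian, and $*$ denotes contractions using $g$, $g_0$ and their inverses. The operator $\beta_g=\div_g-\frac12\nabla^g\tr_g$ annihilates $\Ric(g)$ by the Bianchi identity, so
\begin{equation}\label{eq:Bianchi}
\Delta_gV+\Ric(g)(V)=\beta_g\calM(g).
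\end{equation}

We say that an operator $P$ is \emph{$\eta$-close} to $P_0\in\{L,\Delta\}$ if
\begin{gather*}
(P-P_0)u=F_2^{ij}\nabla_i\nabla_ju+F_1(\nabla u)+F_0(u),\\
\|F_2\|_{C^{1,\gamma}_{-\ell}}+\|F_1\|_{C^{0,\gamma}_{-\ell-1}}+\|F_0\|_{C^{0,\gamma}_{-\ell-2}}\le\eta.
\end{gather*}
If $a=\|h\|_{C^{2,\gamma}_{-\ell}}$ is small, then the linearization $d\calM_g$ is $Ca$-close to $L$ by \eqref{eq:Shi}, and the operator on the left of \eqref{eq:Bianchi} is $Ca$-close to $\Delta$. After one integration by parts, $(Pu,\phi)$ extends continuously to $H^1_s\times H^1_{2-n-s}$, with
\begin{equation}\label{eq:perturb}
|((P-P_0)u,\phi)|\lesssim\eta\,\|u\|_{H^1_s}\|\phi\|_{H^1_{2-n-s}}.
\end{equation}
Pairings are understood in this sense. They are ordinary integrals when $Pu\in L^2_{s-2}$.

\subsection{Stability, integrability and the kernel}

Let $\calK=\{e\in C^{2,\gamma}_{-\ell}(S^2M): Le=0\}$.

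\begin{defn}\label{defn:hyp}
The metric $g_0$ is \emph{linearly stable} if $(Lu,u)\le0$ for all $u\in C_c^\infty(S^2M)$. It has \emph{integrable deformations in $C^{2,\gamma}_{-\ell}$} if there is a $C^1$ map $\sigma$ from a neighborhood of $0\in\calK$ to $g_0+C^{2,\gamma}_{-\ell}$ with
$$\calM\circ\sigma=0,\qquad\sigma(0)=g_0,\qquad d\sigma_0(e)=e\quad\text{for }e\in\calK.$$
\end{defn}

In \cite[\S3.4]{SW} the last condition is imposed after projecting to $\calK$. This is the same condition, since $\calM\circ\sigma=0$ implies $L\circ d\sigma_0=0$. There $\sigma$ is also required to reach all nearby zeros of $\calM$, which we do not need. We assume both properties in Definition \ref{defn:hyp} from now on.

\begin{lemma}\label{lemma:decay}
Suppose $\Gamma\ne\{1\}$. Let $\alpha>0$, let $P$ be $\frac12$-close to $L$, and let $u\in C^{2,\gamma}_{loc}(S^2M)$ satisfy
$$Pu=0,\qquad |u|\le\rho^{-\alpha},\qquad |\beta_{g_0}u|\le\rho^{-\ell}(|\nabla u|+\rho^{-1}|u|).$$
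Then $\|u\|_{C^{2,\gamma}_{-\mu}}\le C_{\alpha,\mu}$ for every $\mu<n$.
\end{lemma}

\begin{proof}
Schauder estimates on the balls $B_x$ give $\|u\|_{C^{2,\gamma}_{-\alpha}}\lesssim1$. By iteration, it therefore suffices to prove $|u|\lesssim\rho^{-\mu}$ for non-integer $\mu\in(0,n)$ with $\mu\le\alpha+\tau$.

Lift $u$ from the end to $\R^n$, cutting it off radially near $B_1$, and put $v_{ij}=u_{ij}-\frac12u_{kk}\delta_{ij}$. This tensor determines $u$ on the end because $n\ne2$. The hypotheses give
$$f:=\Delta_{Euc}v=O((1+r)^{-\mu-2}),\qquad \p_jv_{ij}=O(r^{-\mu-1}).$$
Since $v$ decays, it is the Newtonian potential of $f$. Taylor expansion of $|x-y|^{2-n}$ in $y$ on the region $|y|<|x|/2$ yields
$$v_{ij}=A_{ij}r^{2-n}+B_{ijk}x_kr^{-n}+v'_{ij},\qquad |v'|+r|\p v'|\lesssim r^{-\mu}\quad(r\ge1).$$
Here $A$ is a multiple of $\int f_{ij}$ and is present only if $\mu>n-2$, while $B$ is a multiple of $\int y_kf_{ij}$ and is present only if $\mu>n-1$. Taking the divergence and comparing orders of decay, we find
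$$A_{ij}x_j=0,\qquad nB_{ijk}x_jx_k=B_{ijj}r^2\qquad\text{for all }x.$$
Hence $A=0$. The vector $B_{ijj}$ is $\Gamma$-invariant, so it vanishes. Thus $B_{ijk}$ is skew in $j,k$ and symmetric in $i,j$, which forces $B=0$.
\end{proof}

\begin{cor}\label{cor:kernel}
If $Le=0$ and $e=O(\rho^{-\alpha})$ for some $\alpha>0$, then $\tr e=0$, $\div e=0$, and $e\in C^{2,\gamma}_{-\mu}$ for all $\mu<n$. In particular $e\in\calK$. The space $\calK$ is finite-dimensional.
\end{cor}

\begin{proof}
If $\Gamma=\{1\}$, then $M$ is flat $\R^n$ by Bishop-Gromov, and $e=0$. In general, $\tr e$ and $\div e$ decay and are annihilated by $\Delta$, since $g_0$ is Ricci-flat. They vanish by the maximum principle, so Lemma \ref{lemma:decay} applies. By that lemma and Arzel\`a-Ascoli, the unit ball of $\calK$ in the norm $\sup\rho^\ell|e|$ is compact.
\end{proof}

Choose an $L^2$-orthonormal basis $\{e_j\}$ of $\calK$. Write $\pi u=\sum_j(u,e_j)e_j$, and let $|\pi u|$ denote its $L^2$-norm. By Corollary \ref{cor:kernel}, $\pi$ is bounded on $L^2_{-\delta}$ for every $\delta>0$.

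\section{Weighted coercivity}\label{sec:coercive}

\begin{prop}\label{prop:coercive}
Let $0<\delta<n-2$. There exist $R>1$ and $\eta>0$ such that the following hold for the weight
$$w=\max\{1,\rho/R\}^{\delta+1-n/2}$$
and all $u\in H^1_{-\delta}$.
\begin{enumerate}
\item[(a)] If $P$ acts on vector fields and is $\eta$-close to $\Delta$, then $\|u\|^2_{H^1_{-\delta}}\lesssim-(Pu,w^2u)$.
\item[(b)] If $P$ is $\eta$-close to $L$, then $\|u\|^2_{H^1_{-\delta}}\lesssim-(Pu,w^2u)+|\pi u|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:perturb} it is enough to treat $P=\Delta$ and $P=L$, choosing $\eta$ after $R$. Put $b=\delta+1-\frac n2$, and choose $\nu$ with $|b|<\nu<\frac{n-2}2$. Define
$$I_R(v)=\int_{\rho>R}|\nabla\log\rho|^2|v|^2.$$
For large $R$, \eqref{eq:rho} gives $\Delta\log\rho\ge2\nu|\nabla\log\rho|^2$ on $\{\rho\ge R\}$. Multiply by $|v|^2$, where $v\in C_c^\infty$, and integrate by parts. The boundary term is nonpositive, so $2\nu I_R(v)\le2I_R(v)^{1/2}\|\nabla v\|_{L^2}$. This is Hardy's inequality
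\begin{equation}\label{eq:Hardy}
\nu^2I_R(v)\le\|\nabla v\|_{L^2}^2.
\end{equation}
Together with the Poincar\'e inequality for $|v|$ on a compact domain, it shows that $\|\nabla v\|_{L^2}$ is an equivalent norm on $\calH:=H^1_{1-n/2}$.

The map $u\mapsto v=wu$ is an isomorphism $H^1_{-\delta}\to\calH$. From the identity $\langle\nabla u,\nabla(w^2u)\rangle=|\nabla v|^2-|\nabla\log w|^2|v|^2$ we get
$$-(\Delta u,w^2u)=\|\nabla v\|_{L^2}^2-b^2I_R(v),\qquad -(Lu,w^2u)=q(v)-b^2I_R(v),$$
where $q(v)=-(Lv,v)$. Part (a) now follows from \eqref{eq:Hardy}.

Suppose that (b) fails for a sequence $R_i\to\infty$, with weights $w_i$. Then there are $v_i\in\calH$ with
$$\|\nabla v_i\|_{L^2}=1,\qquad q(v_i)-b^2I_{R_i}(v_i)+|\pi(v_i/w_i)|^2\le1/i.$$
After passing to a subsequence, write $v_i=v+z_i$ with $z_i\rightharpoonup0$ in $\calH$. Rellich's theorem and \eqref{eq:rho} give $\int|\Rm||z_i|^2\to0$, so $q(v_i)=q(v)+\|\nabla z_i\|_{L^2}^2+o(1)$. Also $I_{R_i}(v)\to0$, so $I_{R_i}(v_i)=I_{R_i}(z_i)+o(1)$. Applying \eqref{eq:Hardy} to $z_i$, we obtain
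$$q(v)+\Big(1-\frac{b^2}{\nu^2}\Big)\|\nabla z_i\|_{L^2}^2+|\pi(v_i/w_i)|^2\le o(1).$$
Linear stability says that $q\ge0$ on $\calH$. Hence $q(v)=0$, $v_i\to v\neq0$ strongly, and $\pi(v_i/w_i)\to0$.

As $v$ minimizes $q$, it solves $Lv=0$, and interior estimates give $v=O(\rho^{1-n/2})$. So $v\in\calK$ by Corollary \ref{cor:kernel}. Finally, $1/w_i\to1$ pointwise and $1/w_i\le\rho^{|b|}$ with $|b|<\frac n2-1$. By Corollary \ref{cor:kernel} and dominated convergence, $e_j/w_i\to e_j$ in $L^2_{-1-n/2}$, the dual of $L^2_{1-n/2}$. Therefore $v=\pi v=\lim\pi(v_i/w_i)=0$, a contradiction.
\end{proof}

\section{Almost-orthogonality}\label{sec:ao}

For the rest of the paper, fix
$$0<\delta<\ell-1,\qquad N(g):=\|\calM(g)\|_{L^2_{-\delta-1}}.$$
Both $\delta$ and $\delta+1$ lie in the range of Proposition \ref{prop:coercive}. In this section $g=g_0+h$ is smooth and $a:=\|h\|_{C^{2,\gamma}_{-\ell}}$ is sufficiently small.

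\begin{lemma}\label{lemma:V}
We have $\|V(g)\|_{H^1_{-\delta}}+\|\Ric(g)\|_{L^2_{-\delta-1}}\lesssim N(g)$. In particular, if $\calM(g)=0$ then $g$ is gauged and Ricci-flat.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:coercive}(a) to \eqref{eq:Bianchi} and integrate by parts:
$$\|V\|^2_{H^1_{-\delta}}\lesssim\int_M\rho^{2\delta+2-n}|\calM|\,(|\nabla V|+\rho^{-1}|V|)\lesssim N\|V\|_{H^1_{-\delta}}.$$
The bound on $\Ric$ follows from $2\Ric=\calL_Vg-\calM$.
\end{proof}

\begin{lemma}\label{lemma:split}
We can write $g=\sigma(\xi)+h_1$, where
$$|\xi|+\|h_1\|_{C^{2,\gamma}_{-\ell}}\lesssim a,\qquad \|h_1\|^2_{H^1_{-\delta}}\lesssim aN(g).$$
\end{lemma}

\begin{proof}
The map $\xi\mapsto\pi(\sigma(\xi)-g_0)$ on $\calK$ has derivative $\id$ at $0$. The inverse function theorem gives $\xi$ with $\pi h_1=0$, along with the first bound. Since $\calM(\sigma(\xi))=0$, we have $\calM(g)=Ph_1$, where $P=\int_0^1d\calM_{\sigma(\xi)+sh_1}\,ds$ is $Ca$-close to $L$. By Proposition \ref{prop:coercive}(b) and $\delta+1<\ell$,
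\[
\|h_1\|^2_{H^1_{-\delta}}\lesssim\int_M\rho^{2\delta+2-n}|\calM||h_1|\le N\|h_1\|_{L^2_{-\delta-1}}\lesssim aN.\qedhere
\]
\end{proof}

\begin{thm}[Almost-orthogonality]\label{thm:ao}
We have $|\pi\calM(g)|\le o(1)\,N(g)$ as $a\to0$.
\end{thm}

\begin{proof}
We may assume $\calK\ne0$, so that $\Gamma\ne\{1\}$. Fix a basis element $e=e_j$. Since $\div e=0$, Lemma \ref{lemma:V} gives
$$|(\calL_Vg,e)|=|(\calL_Vh,e)|\lesssim a\|V\|_{H^1_{-\delta}}\lesssim aN.$$
It remains to estimate $(\Ric(g),e)$. We first replace $e$ by a nearby tensor $\hat u$ that annihilates the linearized Ricci tensor at $g_1=\sigma(\xi)$, with $\xi$ as in Lemma \ref{lemma:split}.

Let $u=d\sigma_\xi(e)$. Near $0$, the values of $\sigma$ are smooth by elliptic regularity, so they are gauged and Ricci-flat by Lemma \ref{lemma:V}. Differentiating,
$$d\calM_{g_1}(u)=0,\qquad dV_{g_1}(u)=0,\qquad d\Ric_{g_1}(u)=0.$$
The second equation implies $|\beta_{g_0}u|\lesssim a\rho^{-\ell}(|\nabla u|+\rho^{-1}|u|)$. Lemma \ref{lemma:decay} therefore bounds $u$ uniformly in $C^{2,\gamma}_{1-n}$. Write $\bar u=u-\frac12(\tr_{g_1}u)g_1$, and define $\hat u$ by
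$$\langle\,\cdot\,,\hat u\rangle\,d\mathrm{vol}_{g_0}=\langle\,\cdot\,,\bar u\rangle_{g_1}\,d\mathrm{vol}_{g_1}.$$
Then $|\hat u|+\rho|\nabla\hat u|\lesssim\rho^{1-n}$. Since $\sigma$ is $C^1$ and $\tr e=0$, we have $\hat u\to e$ pointwise as $a\to0$. By dominated convergence this also holds in $L^2_{\delta+1-n}$, so Lemma \ref{lemma:V} gives
$$|(\Ric(g),e-\hat u)|\le o(1)\,N.$$

Now let $\phi(s)=(\Ric(g_1+sh_1),\hat u)$, so that $\phi(0)=0$. For $v\in C_c^\infty$, the usual formula for the variation of the Ricci tensor gives
$$2(d\Ric_{g_1}(v),\bar u)_{g_1}=-(L_{g_1}v,\bar u)_{g_1}-2(\beta_{g_1}v,\beta_{g_1}u)_{g_1}.$$
The right side is symmetric in $u$ and $v$, so it vanishes because $d\Ric_{g_1}(u)=0$. Approximating $h_1$ by such $v$ in $H^1_{-\delta}$, we find $\phi'(0)=0$.

Finally, put $Z=|\nabla h_1|+\rho^{-1}|h_1|$. Along the segment $g_1+sh_1$ we have
$$|\Upsilon|\lesssim\rho^{-1},\qquad|\p_s\Upsilon|\lesssim Z,\qquad|\p_s^2\Upsilon|\lesssim\rho Z^2.$$
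Insert \eqref{eq:Ric} into $\phi$ and move the derivative from $\Upsilon$ onto $\hat u$. By Lemma \ref{lemma:split},
\[
|(\Ric(g),\hat u)|\le\sup_{[0,1]}|\phi''|\lesssim\int_M(|\hat u|+\rho|\nabla\hat u|)Z^2\lesssim\|h_1\|^2_{H^1_{-\delta}}\lesssim aN.\qedhere
\]
\end{proof}

From now on, $w\asymp\rho^{\delta+2-n/2}$ denotes the weight of Proposition \ref{prop:coercive} for the exponent $\delta+1$.

\begin{cor}\label{cor:dissipation}
There is $c>0$ such that, if $a$ is small and $\calM=\calM(g)\in H^1_{-\delta-1}$, then
$$2\big(d\calM_g(\calM),w^2\calM\big)\le-cN(g)^2.$$
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:coercive}(b) to $u=\calM$ and absorb $|\pi\calM|^2$ by Theorem \ref{thm:ao}.
\end{proof}

\section{Parabolic estimates}\label{sec:parabolic}

This section is standard and uses neither stability nor integrability. Consider the cylinders $B_x\times([t,t+\rho(x)^2]\cap[0,T])$, with parabolic H\"older norms made scale-invariant by powers of $\rho(x)$ as before. Let $\|u\|_{X_T}$ be the supremum over these cylinders of $\rho(x)^\ell$ times the $C^{2+\gamma,1+\gamma/2}$-norm of $u$. Let $\|f\|_{Y_T}$ be the supremum of $\rho(x)^{\ell+2}$ times the $C^{\gamma,\gamma/2}$-norm of $f$.

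If $\p_tu-Lu=f$, the local Schauder estimates \cite[Chapters IV and VII]{LSU}, applied on the rescaled cylinders, give
\begin{equation}\label{eq:Schauder}
\|u\|_{X_T}\lesssim\|u(0)\|_{C^{2,\gamma}_{-\ell}}+\|f\|_{Y_T}+\sup_{M\times[0,T]}\rho^\ell|u|.
\end{equation}
Wherever $u\neq0$ we also have Kato's inequality
\begin{equation}\label{eq:Kato}
(\p_t-\Delta-C_n|\Rm|)|u|\le|f|.
\end{equation}
By \eqref{eq:Shi}, for $h,h'$ small in $X_T$,
\begin{equation}\label{eq:Q}
\|Q(h)-Q(h')\|_{Y_T}\lesssim(\|h\|_{X_T}+\|h'\|_{X_T})\|h-h'\|_{X_T}.
\end{equation}

\begin{lemma}\label{lemma:short}
If $\|h(0)\|_{C^{2,\gamma}_{-\ell}}$ is small, the Ricci-DeTurck flow $g_0+h(t)$ exists on $[0,1]$, and $\|h\|_{X_1}\lesssim\|h(0)\|_{C^{2,\gamma}_{-\ell}}$.
\end{lemma}

\begin{proof}
Since $M$ has bounded geometry, the linear problem with $u(0)\in C^{2,\gamma}_{-\ell}$ and $f\in Y_1$ has a unique bounded solution. Comparison with a multiple of $e^{Ct}\rho^{-\ell}$ in \eqref{eq:Kato} shows that the last term of \eqref{eq:Schauder} can be dropped when $T=1$. By \eqref{eq:Q}, the contraction mapping principle now solves $\p_th-Lh=Q(h)$ in a small ball of $X_1$.
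\end{proof}

A solution that is small in $X_T$ is complete with bounded curvature, so it is the flow meant in Theorem \ref{thm:main} (cf.\ \cite{Shi,CZ}). It is smooth for $t>0$, and $\calM=\p_tg$ satisfies
\begin{equation}\label{eq:Mevol}
\p_t\calM=d\calM_g(\calM).
\end{equation}
Interior estimates for the flow and for \eqref{eq:Mevol}, at the scale $\min\{\rho,\sqrt t\}$, give
\begin{equation}\label{eq:interior}
|\nabla^kh|+\rho^2|\nabla^k\calM|\le C_k\|h\|_{X_T}\,\rho^{-\ell}\min\{\rho,\sqrt t\}^{-k}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lemma:barrier}
Let $g_0+h(t)$ be a Ricci-DeTurck flow on $[0,T]$ with $\|h\|_{X_T}$ sufficiently small, independently of $T$. Then
$$\|h\|_{X_T}\lesssim\|h(0)\|_{C^{2,\gamma}_{-\ell}}+\int_0^TN(g(t))\,dt.$$
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, outside a large compact domain $\Omega$ we have
$$-(\Delta+C_n|\Rm|)\rho^{-\ell}\ge\tfrac12\ell(n-2-\ell)\rho^{-\ell-2}.$$
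Apply the maximum principle to \eqref{eq:Kato} on $M\setminus\Omega$, with $u=h$, $f=Q(h)$, and a multiple of $\rho^{-\ell}$ as barrier. Combined with \eqref{eq:Schauder} and \eqref{eq:Q}, this gives
$$\|h\|_{X_T}\lesssim\|h(0)\|_{C^{2,\gamma}_{-\ell}}+\|h\|_{X_T}^2+\sup_{\Omega\times[0,T]}|h|.$$
Absorb the quadratic term. The interpolation inequality $\sup_\Omega|h|\le\eta\|h\|_{C^1(\Omega)}+C_\eta\|h\|_{L^2(\Omega)}$ lets us replace the last term by $\sup_t\|h(t)\|_{L^2(\Omega)}$. Since $\|\p_th\|_{L^2(\Omega)}\lesssim N$, the lemma follows.
\end{proof}

\section{\texorpdfstring{$C^{2,\gamma}_{-\ell}$}{Weighted Holder}-stability}\label{sec:stability}

Put $\lambda=\ell-\delta>1$. Cauchy-Schwarz on the intervals $[2^jS_0,2^{j+1}S_0]$ shows that
\begin{equation}\label{eq:dyadic}
\int_S^\infty f^2\,dt\le D^2S^{-\lambda}\ \text{ for all }S\ge S_0
\quad\Longrightarrow\quad
\int_{S_0}^\infty|f|\,dt\lesssim D\,S_0^{(1-\lambda)/2}.
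\end{equation}

\subsection{Stability of Ricci-DeTurck flow}

\begin{thm}\label{thm:apriori}
There are $\eps_0,C_1>0$ with the following property. Let $g_0+h(t)$ be a Ricci-DeTurck flow on $[0,T]$ with $\|h(0)\|_{C^{2,\gamma}_{-\ell}}\le\eps$ and $A:=\|h\|_{X_T}\le\eps_0$. Then $A\le C_1\eps$, and $N(t)=N(g(t))$ satisfies
\begin{equation}\label{eq:tail}
\int_S^TN^2\,dt\lesssim A^2S^{-\lambda}\qquad(0<S\le T).
\end{equation}
\end{thm}

\begin{proof}
Let $E(t)=\int_Mw^2|\calM|^2$. By \eqref{eq:interior} and $\delta<\ell$, the function $E$ is continuous on $[0,T]$, and for $t>0$ we have $\calM\in H^1_{-\delta-1}$ and may differentiate under the integral. So \eqref{eq:Mevol} and Corollary \ref{cor:dissipation} give
\begin{equation}\label{eq:energy}
E'\le-cN^2.
\end{equation}
Splitting the integral $E$ at $\rho=R$ and using $|\calM|\lesssim A\rho^{-\ell-2}$, we have
$$E\le C(R^2N^2+A^2R^{-2\lambda})\qquad\text{for every }R>0.$$
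Take $R^2=ct/(C(\lambda+1))$. Then \eqref{eq:energy} yields $tE'+(\lambda+1)E\lesssim A^2t^{-\lambda}$, that is, $(t^{\lambda+1}E)'\lesssim A^2$. Hence $E\lesssim A^2t^{-\lambda}$, and integrating \eqref{eq:energy} from $S$ to $T$ proves \eqref{eq:tail}.

Integrating from $0$ instead gives $\int_0^TN^2\lesssim E(0)\lesssim\eps^2$. Extend $N$ by zero for $t>T$. For any $S>0$, Lemma \ref{lemma:barrier}, Cauchy-Schwarz and \eqref{eq:dyadic} now give
$$A\lesssim\eps+\int_0^SN\,dt+\int_S^\infty N\,dt\lesssim\eps+\eps\sqrt S+A\,S^{(1-\lambda)/2}.$$
Fix $S$ large enough to absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
Let $\eps$ be small. By Lemma \ref{lemma:short} and Theorem \ref{thm:apriori}, the flow exists on $[0,1]$ with $\|h\|_{X_1}\le C_1\eps$. Suppose that it exists on $[0,T]$ with $\|h\|_{X_T}\le C_1\eps$. Lemma \ref{lemma:short} extends it to $[0,T+1]$ with $\|h\|_{X_{T+1}}\le CC_1\eps\le\eps_0$, and Theorem \ref{thm:apriori} improves this bound to $C_1\eps$. By induction, the flow exists for all time, with
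\begin{equation}\label{eq:global}
\sup_{t\ge0}\|h(t)\|_{C^{2,\gamma}_{-\ell}}\lesssim\eps,\qquad\int_S^\infty N^2\,dt\lesssim\eps^2S^{-\lambda}\quad(S>0).
\end{equation}

By \eqref{eq:dyadic}, $N=\|\p_th\|_{L^2_{-\delta-1}}$ is integrable in time, so $h(t)$ has a limit $h_\infty$ in $L^2_{-\delta-1}$. By \eqref{eq:interior}, every derivative of $h(t)$ is $O(\rho^{-\ell})$ uniformly in $t\ge1$. Arzel\`a-Ascoli then gives convergence in each $C^k(M)$. In the limit, \eqref{eq:interior} reads $|\nabla^kh_\infty|\le C_k\eps\rho^{-\ell-k}$, so $g_\infty=g_0+h_\infty$ is smooth and ALE. Since $N$ is integrable, $\calM(g_\infty)=0$. By Lemma \ref{lemma:V}, $g_\infty$ is gauged and Ricci-flat.
\end{proof}

\subsection{Stability of Ricci flow}\label{ss:ricci}

It remains to integrate the vector field $V(t)=V(g(t))$.

\begin{lemma}\label{lemma:Vint}
For $x\in M$, $r=\rho(x)$ and $k\ge1$, we have
$$\int_0^{r^2}|V(t)|_{1,\gamma;x}\,dt+\int_{r^2}^\infty|V(t)|_{k,\gamma;x}\,dt\le C_k\,\eps\,r^{1-\ell}.$$
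\end{lemma}

\begin{proof}
For the first integral, use $\|V\|_{C^{1,\gamma}_{-\ell-1}}\lesssim\eps$. For the second, Lemma \ref{lemma:V} and the definition of $N$ give
$$r^{-n/2}\big(\|V\|_{L^2(4B_x)}+r\|\calM\|_{L^2(4B_x)}\big)\lesssim r^{-\delta}N.$$
Let $t\ge r^2$ and rescale $4B_x\times[t-r^2/2,t]$ to unit size. By \eqref{eq:interior}, the linear equations \eqref{eq:Mevol} and \eqref{eq:Bianchi} have uniformly smooth coefficients there. Interior estimates, first for $\calM$ and then for $V$, yield
$$|V(t)|^2_{k,\gamma;x}\le C_k\,r^{-2\delta}\Big(N(t)^2+r^{-2}\int_{t-r^2/2}^tN(s)^2\,ds\Big).$$
By \eqref{eq:global}, it follows that $\int_S^\infty|V|_{k,\gamma;x}^2\,dt\le C_k\eps^2r^{-2\delta}S^{-\lambda}$ for $S\ge r^2$. Apply \eqref{eq:dyadic} with $S_0=r^2$, noting that $r^{-\delta}r^{1-\lambda}=r^{1-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
Solve $\p_t\theta_t=-V(t)\circ\theta_t$ with $\theta_0=\id$. If $g(0)$ is not smooth, normalize by $\theta_1=\id$ instead, so that in either case $\theta_t$ is smooth for $t>0$. Then
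$$\p_t(\theta_t^*g)=\theta_t^*(\calM(g)-\calL_Vg)=-2\Ric(\theta_t^*g).$$

In the rescaled coordinates on $B_x$, Lemma \ref{lemma:Vint} says that the $C^{1,\gamma}$-norm of $V$ has time integral $O(\eps\rho(x)^{-\ell})$, and that each $C^k$-norm is integrable near $t=\infty$. For small $\eps$, trajectories starting in $\frac12B_x$ therefore stay in $B_x$. Gr\"onwall's inequality shows that $\theta_t$ converges in $C^\infty_{loc}$ to a map $\theta_\infty$, and that in these coordinates
\begin{equation}\label{eq:theta}
\|\theta_t-\id\|_{C^{1,\gamma}(\frac12B_x)}\lesssim\eps\rho(x)^{-\ell}\qquad(0\le t\le\infty).
\end{equation}
Thus $\theta_\infty$ is a proper local diffeomorphism homotopic to the identity, and so it is a diffeomorphism. It follows that $\theta_t^*g(t)\to g_\infty':=\theta_\infty^*g_\infty$ in $C^\infty_{loc}$. Finally,
$$g'_\infty-g_0=\theta_\infty^*h_\infty+(\theta_\infty^*g_0-g_0),$$
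and both terms are $O(\eps)$ in $C^{0,\gamma}_{-\ell}$ by \eqref{eq:global} and \eqref{eq:theta}.
\end{proof}

\end{document}
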